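\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cW}{{\cal W}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{First Law of Black Ring and Black Hole Thermodynamics\\ with Form Fields and Arbitrary Exterior Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first law is proved for asymptotically flat black objects in $n\geq5$ dimensions, in gravity with scalars and form fields that may have Chern-Simons couplings and modified Bianchi identities. The exterior has arbitrary topology. There may be any number of horizons, degenerate or not, each with its own angular velocities. The perturbations need have no symmetry, and the entropy terms may be evaluated on any cross sections. For corotating horizons we also give a necessary and sufficient condition for the work terms to reduce to surface terms, as they do for dipole black rings.
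\end{abstract}

\maketitle

\section{Introduction}

Stationary black objects in more than four dimensions are not determined by their asymptotic charges, and much of the extra freedom is topological. The horizon can be a ring $S^1\times S^2$ \cite{emp02}, and the ring can carry a dipole charge which is not a flux through the sphere at infinity \cite{emp04}. Several horizons can be in equilibrium while rotating at different rates \cite{saturn}. The exterior region can also contain cycles supported by flux, called bubbles, with or without a black hole \cite{bubbles}.

The first law of black hole mechanics was found for stationary perturbations in Ref.~\cite{bar73}. It was extended to arbitrary perturbations and to covariant Lagrangians in Refs.~\cite{sud92,iye94}, where the inner boundary is the bifurcation surface. Copsey and Horowitz \cite{cop06} explained how dipole charges enter it. Rogatko \cite{rog06}, following Ref.~\cite{gao03}, obtained the dipole term in dilaton gravity with a $(p+1)$-form field strength, for stationary perturbations and any cross section to the future of the bifurcation surface. Comp\`ere \cite{com07} refined this derivation and noted that it covers extremal horizons. Chern-Simons couplings were studied in Refs.~\cite{cop06,rog07,hol12} and disconnected horizons in Ref.~\cite{multi}. Keir \cite{kei13} included magnetic charges by means of Lefschetz duality, assuming that the electrostatic potential exists globally and that all charges are carried by the horizon.

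Non-stationary perturbations on arbitrary cross sections were treated by Hollands, Wald and Zhang \cite{hwz24}. Visser and Yan \cite{vis25} extended their result to electric and magnetic form charges, for a connected bifurcate horizon and Lagrangians without Chern-Simons terms. In all the works above the charges belong to cycles of the horizon or of infinity.

Cycles outside the horizon are known to contribute to Smarr formulae \cite{smarr}. The closest earlier result on the first law is that of Kunduri and Lucietti \cite{kun13}. They found the bubble terms in five dimensions, for at most one horizon and for backgrounds and perturbations invariant under $\mathbb R\times U(1)^2$. They raised the question of removing the symmetry restriction on the perturbations.

In this paper we derive a first law, Eq.~(\ref{law}), for any $n\geq5$, any form degrees between $2$ and $n-2$, any exterior topology and perturbations without symmetry. It allows Chern-Simons terms, modified Bianchi identities and any number of independently rotating horizons, which may be degenerate. For bifurcate horizons it extends to higher derivative Lagrangians. In Sec.~III we specialize to corotating horizons, answer the question of Ref.~\cite{kun13}, and determine exactly when a law of the type found in Ref.~\cite{rog06} holds. We consider only asymptotically flat spacetimes with compact horizon sections, so the anti-de Sitter and brane cases of Ref.~\cite{vis25} are not covered.

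Several tools are borrowed. The complex of derivations used below comes from rational homotopy theory \cite{sul77}, and condition (\ref{ham}) is the graded Hamiltonian condition of Ref.~\cite{aksz}. The description of total flux through deformations over $[0,1]\times\Sigma$ follows Sati and Schreiber \cite{sat23}.

\section{The first law for an arbitrary exterior}

We set $16\pi G=1$, take $n\geq5$, and start from the Lagrangian
\begin{equation}
{\bf L}=\epsilon\Big(R-\tfrac12 f_{xy}(\phi)\na_\mu\phi^x\na^\mu\phi^y-V(\phi)\Big)-\tfrac12\cN_{IJ}(\phi)\,H^I\wedge *H^J .
\label{lag}
\end{equation}
Here $\epsilon$ is the volume form, and $\chi\wedge*\chi'=(\chi,\chi')\,\epsilon$ for forms of equal degree. The matrices $f$ and $\cN$ are positive definite, and $\cN$ mixes only forms of equal degree. The metric and scalar equations follow by varying (\ref{lag}) at fixed $H^I$.

Put $G_I=\cN_{IJ}*H^J$ and denote the collection $(H^I,G_I)$ by $F^a$. The degrees $d_a$ of these forms are assumed to satisfy $2\leq d_a\leq n-2$, and $d_I$ is the degree of $H^I$. The remaining field equations and the Bianchi identities are
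\begin{equation}
dF^a=P^a(F).
\label{flux}
\end{equation}
The $P^a=(P^I,P_I)$ are polynomials with constant coefficients and no constant or linear terms. We impose two conditions on them, as identities in free graded commuting variables. First, (\ref{flux}) is compatible with $d^2=0$. Second, there is a polynomial $W$ of form degree $n+1$ such that
\begin{equation}
P^I\wedge\delta G_I-(-1)^{d_I}\,\delta H^I\wedge P_I=\delta W .
\label{ham}
\end{equation}

The theory of Ref.~\cite{rog06} has a single $(p+1)$-form, $\cN=e^{-\alpha\phi}$ and $W=0$. A Chern-Simons term corresponds to $W=W(H)$. For instance, $W=\frac16H^3$ gives $dH=0$ and $dG=-\frac12H\wedge H$, as in eleven-dimensional supergravity. A modified Bianchi identity $dH^I=P^I(H)$, as in the type II theories, contributes $P^I(H)\wedge G_I$ to $W$.

Each monomial of $P^a$ has at least two factors, each of degree at least two. Hence $P^a$ contains only fields with $d_b<d_a$. All recursions below run over increasing $d_a$.

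With $h_{\mu\nu}=\delta g_{\mu\nu}$, define the symplectic potential and the Noether charge of a vector field $X$ by
\begin{equation}
\Theta=i_w\epsilon,\qquad w^\mu=\na_\nu h^{\mu\nu}-\na^\mu h^\nu{}_\nu-f_{xy}\na^\mu\phi^x\,\delta\phi^y,\qquad
(Q_X)_{j_1\dots j_{n-2}}=-\epsilon_{\mu\nu j_1\dots j_{n-2}}\na^\mu X^\nu .
\label{theta}
\end{equation}
Neither contains a gauge potential. When the metric and scalar equations hold,
\begin{equation}
\delta{\bf L}=d\Theta-\delta H^I\wedge G_I,\qquad
\Theta(\cL_X)-i_X{\bf L}=dQ_X+i_XH^I\wedge G_I .
\label{noe}
\end{equation}
To obtain the second relation, note that the gravitational part of its left side is $dQ_X$ plus the dual of $(2R^{\mu\nu}-Rg^{\mu\nu})X_\nu=T^{\mu\nu}X_\nu$. The scalar terms cancel. The form field part of $T^{\mu\nu}X_\nu$ is dual to $i_XH^I\wedge G_I-\frac12i_X(H^I\wedge G_I)$, and $-i_X{\bf L}$ cancels the last term.

Let $X$ be a symmetry of the background, held fixed under the variation, and let the perturbation solve the linearized equations. Then $\delta[\Theta(\cL_X)]=\cL_X\Theta$. Varying the second relation in (\ref{noe}) and using the first, we find that $k_X=\delta Q_X-i_X\Theta$ obeys
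\begin{equation}
dk_X=i_X(\delta H^I\wedge G_I)-\delta(i_XH^I\wedge G_I)
=(-1)^{d_I}\delta H^I\wedge i_XG_I-i_XH^I\wedge\delta G_I .
\label{master}
\end{equation}
For symmetric perturbations in five dimensions, the integral of this identity appears in Ref.~\cite{kun13}.

The right side of (\ref{master}) is a cohomological pairing. Say that a collection of forms $u=(u^a)=(u^I,u_I)$ has \emph{shift} $j$ if $\deg u^a=d_a+j$. Let $\p_u$ be the graded derivation of degree $j$ that replaces $F^a$ by $u^a$ in a polynomial, so that $\p_u(F^a\wedge F^b)=u^a\wedge F^b+(-1)^{jd_a}F^a\wedge u^b$. For $u$ and $v$ of shifts $j$ and $k$, put
\begin{equation}
(Du)^a=du^a-(-1)^j\p_uP^a,\qquad
\pair uv=(-1)^{kd_I}u^I\wedge v_I-(-1)^{j(k+d_I)}v^I\wedge u_I .
\end{equation}
These satisfy
\begin{equation}
D^2=0,\qquad d\pair uv=\pair{Du}v+(-1)^j\pair u{Dv}.
\label{leib}
\end{equation}
For the first identity, let $d_P$ be the formal differential $F^a\mapsto P^a$. Then $\p_{Du}=d\,\p_u-(-1)^j\p_u\,d_P$, and $d^2=d_P^2=0$.

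For the second, take first $j=k=0$. The difference of the two sides is then
\[
\p_uP^I\wedge v_I-(-1)^{d_I}v^I\wedge\p_uP_I-(u\leftrightarrow v).
\]
By (\ref{ham}) this is the antisymmetrized second variation of $W$, which vanishes. The general case follows on multiplying $u$ and $v$ by auxiliary graded constants $c$ and $c'$ of degrees $-j$ and $-k$. One uses $D(cu)=(-1)^{|c|}c\,Du$ and $\pair{cu}{c'v}=(-1)^{j|c'|}cc'\pair uv$.

Linearizing (\ref{flux}) gives $D\delta F=0$. The collection $i_XF$ has shift $-1$ and satisfies $Di_XF=\cL_XF=0$. Equation (\ref{master}) now reads $dk_X=\pair{\delta F}{i_XF}$.

We next specify the spacetimes. The background $(g,\phi,F)$ is smooth, also across the future event horizon. It is invariant under commuting Killing fields $t$ and $m_i$, where the $m_i$ generate a torus action, possibly trivial. Each component $\cH_A$ of the future event horizon is a Killing horizon of
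\begin{equation}
\xi_A=t+\Omega_A^i\,m_i .
\end{equation}
Its surface gravity $\kappa_A$ is constant by the zeroth law \cite{bar73} and may vanish.

Let $\Sigma$ be a connected oriented spacelike hypersurface tangent to the $m_i$, consisting of a compact set and one asymptotically flat end. Its boundary $S$, which may be empty, is a union of cross sections $S_A$ of the $\cH_A$. We orient $S_A$ by the normal pointing into $\Sigma$. In the asymptotic Cartesian coordinates, $\Sigma=\{x^0=0\}$, $t=\p_0$, and the $m_i$ are rotations.

Write $\cO_\sigma$ for smooth forms whose Cartesian components are $O(r^{-\sigma})$, each derivative gaining one power of $r^{-1}$. We assume
\begin{equation}
F,\ \delta F\in\cO_s\qquad\text{for some } s>n/2 .
\label{fall}
\end{equation}
This is weaker than Coulomb decay. Decreasing $s$, we may take it non-integer and smaller than $n-2$. The perturbation is otherwise any smooth solution of the linearized equations. In particular, it may change magnetic fluxes. Define
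\begin{equation}
\delta M=\oint_\infty k_t,\qquad \delta J_i=-\oint_\infty k_{m_i}.
\label{adm}
\end{equation}
The limits exist because (\ref{master}) is integrable by (\ref{fall}). With the usual decay of $h_{\mu\nu}$ and $\delta\phi$, they are the variations of the ADM mass and angular momenta \cite{iye94}.

Since $m_i$ is tangent to $S_A$, the form $i_{m_i}\Theta$ has zero pullback there. Stokes' theorem for $k_t$ therefore gives
\begin{equation}
\delta M=\sum_A\Big(\cE_A-\Omega^i_A\,\delta\oint_{S_A}Q_{m_i}\Big)+\int_\Sigma\pair{\delta F}{i_tF},\qquad
\cE_A=\oint_{S_A}k_{\xi_A}.
\label{stokes}
\end{equation}

We begin with the form fields on a horizon, dropping the label $A$. Let $N$ be the ingoing null normal of the cross section, with $N\cdot\xi=-1$, and let $\gamma^{\mu\nu}=g^{\mu\nu}+\xi^\mu N^\nu+N^\mu\xi^\nu$. The Raychaudhuri equation gives $R_{\mu\nu}\xi^\mu\xi^\nu=0$, that is, $\cN_{IJ}(i_\xi H^I,i_\xi H^J)=0$. The forms $i_\xi H^I$ are annihilated by $i_\xi$, so only $\gamma^{\mu\nu}$ contributes to these products. Positivity then shows that their pullbacks to the horizon vanish. For null $\xi$ one has $(i_\xi{*H^I},i_\xi{*H^J})=(i_\xi H^I,i_\xi H^J)$, so the same argument applies to $G_I$. Thus
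\begin{equation}
i_{\xi_A}F^a\ \text{ has zero pullback to }\cH_A .
\label{zero}
\end{equation}
By (\ref{master}), $k_{\xi_A}$ is closed on $\cH_A$. Hence $\cE_A$ has the same value on every cross section.

To define the charges we need primitives with controlled decay. Let $\sigma$ be a non-integer with $1<\sigma<n-1$, and let $\chi\in\cO_\sigma$ be a $k$-form, $k\geq1$, which is exact on the end $r\geq R$. It has a primitive $\mu\in\cO_{\sigma-1}$ there, namely
\begin{equation}
\mu=-\int_r^\infty i_{\p_r}\chi\,dr\quad(\sigma>k),\qquad
\mu=\mu_R+\int_R^r i_{\p_r}\chi\,dr\quad(\sigma<k).
\label{radial}
\end{equation}
The integrals act on polar components, and $\mu_R$ is the coexact primitive of $\chi$ on the sphere $r=R$.

Suppose that $k\geq2$ and that $\chi$ is exact on all of $\Sigma$. Hodge theory gives a primitive $\nu$ on the compact region $r\leq R+1$. On the overlap, $\nu-\mu=d\lambda+c\,{\rm vol}(S^{n-2})$, with $c=0$ unless $k=n-1$. Cutting off $\lambda$ joins $\nu$ to $\mu+c\,{\rm vol}(S^{n-2})$, which still lies in $\cO_{\sigma-1}$. With a torus invariant metric and cutoff, each step is linear, continuous and equivariant. We obtain an operator $K$ on exact forms of degree at least two, commuting with the torus action, such that
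\[
dK\chi=\chi,\qquad K\chi\in\cO_{\sigma-1}.
\]
We use it for $\sigma=s$ and $\sigma=s+1$. We also fix invariant representatives $\eta(q)\in\cO_s$ of the classes $q\in H^{d_a}(\Sigma,\mathbb R)$, linear in $q$. They exist because, far out on the end, such a class is represented by zero or by a multiple of ${\rm vol}(S^{n-2})$.

We now deform the pullback of $F$ to $\Sigma$ into a reference field $\bar F$ that depends on finitely many parameters. The deformation is a solution $\hat F$ of (\ref{flux}) on $[0,1]\times\Sigma$, with pullback $F$ at $\tau=0$ and $\bar F$ at $\tau=1$. Write $\int_c^\tau\chi$ for $\int_c^\tau i_{\p_\tau}\chi\,d\tau$. For closed $\chi$ one has $d\int_c^\tau\chi=\chi-\chi|_{\tau=c}$. Define recursively
\begin{align}
\tilde F^a&=F^a+\int_0^\tau P^a(\hat F), &
q^a&=\big[\tilde F^a|_{\tau=1}-KP^a(\bar F)\big]\in H^{d_a}(\Sigma,\mathbb R),\nonumber\\
\bar F^a&=\eta(q^a)+KP^a(\bar F), &
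\hat F^a&=\tilde F^a-d\Big(\tau K\big(\tilde F^a|_{\tau=1}-\bar F^a\big)\Big).
\label{page}
\end{align}
Suppose the fields of lower degree solve (\ref{flux}) and have the stated boundary values. Then $P^a(\hat F)$ is closed, so $d\tilde F^a=P^a(\hat F)$. At $\tau=1$ this shows that $P^a(\bar F)\in\cO_{s+1}$ is exact. Hence $q^a$ is defined, $\tilde F^a|_{\tau=1}-\bar F^a$ is exact, and $\hat F^a$ solves (\ref{flux}) with the stated boundary values. By the same induction, $\hat F$ is polynomial in $\tau$, its $d\tau$ components lie in $\cO_{s-1}$, and its other components lie in $\cO_s$.

The field $\bar F$ depends only on the classes $q^a$, and $\hat F$ is torus invariant whenever $F$ is. If $P^a=0$, then $q^a$ is the ordinary flux class $[F^a]$. In eleven-dimensional supergravity with $H$ exact and $B=KH$, the class belonging to $G$ is $[G+\frac12B\wedge H]$, the charge introduced by Page \cite{pag83}. We therefore call the periods $q^a_l$ of $q^a$ over a basis of cycles of $\Sigma$ the Page charges.

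The same deformation defines angular momenta for each horizon,
\begin{equation}
J_{Ai}=-\oint_{S_A}Q_{m_i}+\int_{Z_A}i_{m_i}\hat H^I\wedge\hat G_I,\qquad Z_A=[0,1]\times S_A .
\label{JA}
\end{equation}
These are explicit functionals of the fields, so no question of integrability arises. If $W=0$ and $H$ is exact and invariant, the last term is the familiar $\oint_{S_A}i_{m_i}B\wedge G$.

The first equality in (\ref{master}) identifies $\pair{\delta F}{i_XF}$ with $i_X(\delta H^I\wedge G_I)-\delta(i_XH^I\wedge G_I)$. This identification is algebraic, so it also holds for $\hat F$. The term $i_{m_i}(\delta\hat H^I\wedge\hat G_I)$ has zero pullback to $Z_A$, which has dimension $n-1$ and is tangent to $m_i$. Therefore
\[
\delta\int_{Z_A}i_{m_i}\hat H^I\wedge\hat G_I=-\int_{Z_A}\pair{\delta\hat F}{i_{m_i}\hat F},
\]
and (\ref{stokes}) becomes
\begin{equation}
\delta M=\sum_A\big(\cE_A+\Omega^i_A\delta J_{Ai}\big)+\Lambda(\delta\hat F),\qquad
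\Lambda(u)=\int_\Sigma\pair{u|_{\tau=0}}{i_tF}+\sum_A\Omega_A^i\int_{Z_A}\pair u{i_{m_i}\hat F}.
\label{Lam}
\end{equation}

We claim that $\Lambda(\delta\hat F)$ depends only on $\delta q$. Let $\hat D$ be the operator $D$ built from $\hat F$. Both $\delta\hat F$ and $i_{m_i}\hat F$ are $\hat D$-closed, the latter because the background $\hat F$ is invariant. Define $u$ of shift $0$ and $\beta$ of shift $-1$ recursively by
\begin{equation}
u^a=\delta\bar F^a+\int_1^\tau\p_uP^a(\hat F),\qquad
\beta^a=\int_1^\tau\big(\delta\hat F^a-u^a-\p_\beta P^a(\hat F)\big).
\label{ubeta}
\end{equation}
Suppose that $\hat Du=0$ and $\delta\hat F-u=\hat D\beta$ hold in lower degrees. Then $\hat D^2=0$ shows that both integrands are closed. Their pullbacks at $\tau=1$ are $d\delta\bar F^a$ and $0$, respectively. The two relations therefore hold for the component $a$ as well, and so
\begin{equation}
\delta\hat F=u+\hat D\beta,\qquad \beta|_{\tau=1}=0,\qquad\beta\in\cO_{s-1}.
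\label{split}
\end{equation}
Apply (\ref{leib}) and Stokes' theorem to each integral in $\Lambda(\hat D\beta)$. There is no contribution from infinity or from $\tau=1$, and (\ref{zero}) gives
\begin{equation}
\Lambda(\hat D\beta)=-\sum_A\oint_{S_A}\pair{\beta|_{\tau=0}}{\,i_tF+\Omega_A^ii_{m_i}F}=0 .
\end{equation}
The collection $u$ depends on the perturbation only through $\delta\bar F$, hence only through $\delta q$, and the dependence is linear. Consequently
\begin{equation}
\Lambda(\delta\hat F)=\Lambda\big(u(\delta q)\big)=\sum_{a,l}\Phi_a^l\,\delta q^a_l .
\label{pot}
\end{equation}
This defines constants $\Phi^l_a$, computed from the background by (\ref{Lam}) and (\ref{ubeta}). The charges may obey polynomial constraints, such as $[H]\cup[H]=0$ in eleven dimensions. The $\Phi^l_a$ are then defined modulo linear forms that vanish on the allowed $\delta q$.

It remains to find $\cE_A$. We do this without gauge conditions and again drop the label $A$. Keep the cross section fixed, and let $\ell$ and $N$ be its null normals in the perturbed metric, with $\ell\cdot N=-1$ and $\ell=\xi$ in the background. Denote their expansions by $\theta$ and $\theta_N$. A Killing horizon is totally geodesic, so there is a tangent vector $b$ such that, for all tangent $Y$,
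\[
\na_Y\xi=(b\cdot Y)\,\xi,\qquad\na_\xi\xi=\kappa\xi,\qquad\na_N\xi=-\kappa N+b .
\]
The last relation follows from the first two and Killing's equation. Introduce
\[
U_1=(\na_\xi h)(\xi,N)-(\na_Nh)(\xi,\xi),\qquad
U_2=\gamma^{\mu\nu}\xi^\rho\na_\mu h_{\nu\rho},\qquad
U_3=\gamma^{\mu\nu}\xi^\rho\na_\rho h_{\mu\nu}.
\]

The pullback of $Q_\xi$ is $-d\xi^\flat(\ell,N)\,d\cA$, where $\xi^\flat=g(\xi,\cdot)$ and $d\cA$ is the area element. In the background it equals $2\kappa\,d\cA$. Varying $\xi^\flat$ changes $d\xi^\flat(\ell,N)$ by $U_1+2\kappa h(\xi,N)-h(\xi,b)$. Varying the normals changes it by
\[
2\kappa(N\cdot\delta\ell+\xi\cdot\delta N)-2\,b\cdot\delta\ell=-2\kappa h(\xi,N)+2h(\xi,b).
\]
The pullback of $-i_\xi\Theta$ is $(w\cdot\xi)\,d\cA=(U_1+U_2-U_3)\,d\cA$. The scalars drop out of it because $\cL_\xi\phi=0$. Adding these contributions,
\begin{equation}
\cE=2\kappa\,\delta\cA+\oint\big(U_2-U_3-h(\xi,b)\big)\,d\cA .
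\label{E1}
\end{equation}

The covector $\ell_\mu$ stays normal and null, so its variation is $-\frac12h(\xi,\xi)N_\mu$ plus a multiple of $\xi_\mu$. The second fundamental form along $\xi$ vanishes. Hence
\[
\delta\theta=-\tfrac12h(\xi,\xi)\,\theta_N-\xi_\rho\gamma^{\mu\nu}\delta\Gamma^\rho_{\mu\nu}
=-\tfrac12h(\xi,\xi)\,\theta_N-U_2+\tfrac12U_3 .
\]
Splitting $h_{\nu\rho}\xi^\rho$ into tangential and normal parts gives
\[
\oint\big(U_2+h(\xi,b)\big)\,d\cA=\oint\gamma^{\mu\nu}\na_\mu(h_{\nu\rho}\xi^\rho)\,d\cA=-\oint h(\xi,\xi)\,\theta_N\,d\cA .
\]
The last two relations turn (\ref{E1}) into
\begin{equation}
\cE=2\kappa\,\delta\cA-2\oint\delta\theta\,d\cA .
\label{E2}
\end{equation}

Equations (\ref{Lam}), (\ref{pot}) and (\ref{E2}) give our main result. \emph{In every theory (\ref{lag})--(\ref{ham}), for every background described above and every linearized solution satisfying (\ref{fall}),}
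\begin{equation}
\delta M=\sum_A\Big(2\kappa_A\,\delta\cA_A-2\oint\delta\theta_A\,d\cA+\Omega_A^i\,\delta J_{Ai}\Big)+\sum_{a,l}\Phi^l_a\,\delta q^a_l .
\label{law}
\end{equation}
\emph{The last sum runs over the $d_a$-cycles of the whole exterior $\Sigma$. The first two terms in the bracket may be evaluated together on any cross section of $\cH_A$.}

Suppose $\kappa\neq0$, so that $\xi=\kappa v\p_v$ with $v$ an affine parameter. In a gauge that keeps the horizon and its generators fixed, (\ref{E2}) is $2\kappa(1-v\p_v)\delta\cA$, the dynamical entropy term of Ref.~\cite{hwz24}. For $\kappa=0$ the expansion term alone survives. It vanishes if the cross section lies on a Killing horizon of the perturbed metric.

The derivation extends to any covariant local Lagrangian of $g$, $\phi$, $H^I$, the curvature and their derivatives, provided the horizons are bifurcate. Define $G_I$ and $\Theta$ by the first relation in (\ref{noe}), and keep assumptions (\ref{flux}), (\ref{ham}) and (\ref{fall}). Let $E^{\mu\nu}\epsilon$ be the metric Euler derivative, and consider off shell the form
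\[
\Theta(\cL_X)-i_X{\bf L}-i_XH^I\wedge G_I+2\,i_{E\cdot X}\,\epsilon .
\]
Its exterior derivative contains no derivatives of $X$, and it integrates to zero for all compactly supported $X$. It therefore vanishes. A local form that is linear in $X$ and closed for all $X$ equals $dQ_X$ with $Q_X$ local \cite{wal90}. Thus (\ref{noe}) and (\ref{master}) hold again.

Let $\Sigma$ end on the bifurcation surfaces. There $i_{\xi_A}F=0$, which is all that the proof of (\ref{pot}) requires. Iyer and Wald \cite{iye94} show that, for any variation of a $\xi$-invariant configuration of tensor fields, the integral of $k_\xi$ over the bifurcation surface is $\kappa/2\pi$ times the variation of the Wald entropy. That step does not use the matter equations. Hence (\ref{law}) holds with its first two terms replaced by $(\kappa_A/2\pi)\,\delta S_A^{\rm Wald}$. The pullback of $i_{\xi_A}F$ is invariant under $\xi_A$ and annihilated by $i_{\xi_A}$, so it is constant along the generators. This gives (\ref{zero}), and $\cE_A$ is again the same on all cross sections.

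\section{The first law for corotating horizons}

Like Page charges in general, the quantities (\ref{page}) and (\ref{JA}) depend on a gauge choice, here that of $K$ and $\eta$. No choice is needed when a single Killing field $\xi=t+\Omega^im_i$ generates all the horizons. This covers a connected horizon, and also a soliton, for which we take $\xi=t$. Integrating (\ref{master}) with $X=\xi$ gives
\begin{equation}
\delta M-\Omega^i\delta J_i=\sum_A\cE_A+\cW(\delta F),\qquad \cW(\delta F)=\int_\Sigma\pair{\delta F}{i_\xi F}.
\label{corot}
\end{equation}
For $\beta\in\cO_{s-1}$ we have $\cW(D\beta)=0$. Indeed, the boundary term on $S$ vanishes by (\ref{zero}), and the one at infinity is $O(r^{n-2s})$. Thus $\cW$ depends only on the $D$-cohomology class of $\delta F$. By (\ref{split}), it is a linear function of the $\delta q^a_l$.

Consider first the theory of Ref.~\cite{rog06}, where $D=d$ and $G=e^{-\alpha\phi}*H$. Let $C_l$ be a basis of $H_{n-1-k}(\Sigma,\mathbb R)$, with $1\leq k\leq n-3$. Let $C^l$ be the Lefschetz dual $k$-chains. For $k\geq2$ they can be taken compact with boundary on $S$, while for $k=1$ they may run radially to infinity. They are normalized by
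\[
\int_\Sigma e\wedge\chi=\sum_l\int_{C^l}e\;\oint_{C_l}\chi
\]
for closed $\chi$ and for closed $e$ of compact support with zero pullback to $S$. The formula remains true for $e\in\cO_{s-1}$ and $\chi\in\cO_s$. To see this, subtract from $e$ the derivative of its primitive (\ref{radial}), cut off so as to vanish except far out on the end. Neither side changes.

We apply this to $e=i_\xi H$ and to $e=i_\xi G$, marking the cycles for the latter by a tilde. The result is
\begin{gather}
\delta M-\Omega^i\delta J_i=\sum_A\cE_A+\sum_l\Phi^l\,\delta\oint_{C_l}G+\sum_{l}\tilde\Phi^l\,\delta\oint_{\tilde C_l}H,
\label{periods}\\
\Phi^l=-\int_{C^l}i_\xi H,\qquad
\tilde\Phi^l=(-1)^{(p+1)(n-p-1)}\int_{\tilde C^l}i_\xi G .\nonumber
\end{gather}
For the dipole ring, $n=5$ and $p=2$. The only $C_l$ is the sphere linking the ring, and $C^l$ is the disc spanning it. For a stationary potential $B$, the constant $\Phi$ is the integral of $i_\xi B$ around the edge of the disc. This is the dipole term of Refs.~\cite{cop06,rog06}, up to conventions for $\Phi$. The factor $(n-3)/(n-2)$ that multiplies $\delta M$ in Ref.~\cite{rog06} is absent for the ADM mass, as noted in Ref.~\cite{com07}.

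Next take $n=5$, two-forms $H^I$, and $dG_I=-\frac14C_{IJK}H^J\wedge H^K$, with $\Sigma$ simply connected. Write $i_\xi H^I=d\varphi^I$ with $\varphi^I\to0$ at infinity. Splitting off $D(\varphi^I,0)$ from $i_\xi F$ and using (\ref{leib}), we find
\[
\cW=\int_\Sigma\Big(i_\xi G_I-\tfrac12C_{IJK}H^J\varphi^K\Big)\wedge\delta H^I+\oint_S\varphi^I\,\delta G_I .
\]
Up to normalization, this is the work term in Eq.~(20) of Ref.~\cite{kun13}. That law therefore holds for perturbations without any symmetry, once the area term is replaced by (\ref{E2}).

In eleven-dimensional supergravity, write $\delta H=\eta+d\beta$ with $\eta=\eta([\delta H])$ and $\beta\in\cO_{s-1}$. The form $\eta\wedge H=-d(\delta G+\beta\wedge H)$ is exact, and we put $\zeta=K(\eta\wedge H)$. Subtracting $D(\beta,0)$ from $\delta F$ gives
\[
\cW=\int_\Sigma\big(\eta\wedge i_\xi G+i_\xi H\wedge\zeta\big)-\int_\Sigma i_\xi H\wedge\big(\delta G+\beta\wedge H+\zeta\big).
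\]
The last integral pairs two closed forms and is a sum of products of periods, as in (\ref{periods}). The first is the work done in changing the magnetic fluxes, which were assumed absent in the first law of Ref.~\cite{hol12}. Since $d\,i_\xi G=i_\xi H\wedge H$ and $d\zeta=H\wedge\eta$, it has the form of a Massey triple product.

If $V=0$ and the $P^a$ are quadratic, rescaling gives the linearized solution $h=2g$, $\delta\phi=0$, $\delta F^a=(d_a-1)F^a$. For it, $\Theta=0$, $k_X=(n-2)Q_X$ and $\delta\theta=0$. With the Komar integrals $\oint_\infty Q_t=\frac{n-3}{n-2}M$ and $\oint_\infty Q_{m_i}=-J_i$, Eq.~(\ref{corot}) becomes the Smarr formula
\[
(n-3)M=(n-2)\Big(\sum_A2\kappa_A\cA_A+\Omega^iJ_i\Big)+\cW\big((d_a-1)F^a\big).
\]

Finally we ask when the work reduces to surface terms, for the Lagrangian (\ref{lag}) and non-empty $S$. If $i_\xi F=D\mu$ on $\Sigma$, then (\ref{leib}) gives
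\begin{equation}
\cW(\delta F)=\oint_\infty\pair{\delta F}\mu-\oint_S\pair{\delta F}\mu .
\label{surf}
\end{equation}
When $W=0$, each component of $\mu$ differs on the end from a decaying primitive (\ref{radial}) by an exact form or a constant. Subtracting the constants removes the term at infinity. By (\ref{zero}), $\mu$ is closed on $S$. The remaining term is therefore a linear combination of variations of fluxes through cycles of the horizon.

Suppose instead that $i_\xi F$ is not $D$-exact. The collections with $u^a=0$ for $d_a<d$ form a finite filtration of the $D$-complex. Its successive quotients are ordinary de Rham complexes, on which $\int\pair\cdot\cdot$ induces the Poincar\'e pairing. By Poincar\'e duality and the five lemma \cite{bott}, the $D$-cohomology of $\Sigma$ in shift $-1$ is dual to the compactly supported $D$-cohomology of its interior in shift $0$. Hence there is a $D$-closed $u$, compactly supported in the interior, with $\cW(u)\neq0$.

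We complete $\delta F|_\Sigma=u$ to linearized initial data, leaving the scalars and their momenta unperturbed. The constraints contained in (\ref{flux}) already hold. The Einstein constraints take the form $\cC x=\rho$. Here $x$ is the perturbation of the spatial metric and its momentum, and $\rho$ has compact support in the interior. The operator $\cC$ differs from the linearized vacuum constraint operator by terms without derivatives. We solve this equation by integration along curves, an idea developed in Ref.~\cite{imot}.

The adjoint $\cC^*$ acts on a lapse $\psi$ and a shift vector $Y$. Let $\na$ now denote the connection of $\Sigma$. Up to constant factors, one component of $\cC^*(\psi,Y)$ is $\na_i\na_j\psi-g_{ij}\Delta\psi$ plus terms of order at most one. The other is $\na_{(i}Y_{j)}$ plus a multiple of $\psi$. The first determines $\na\na\psi$. The derivative of the second determines $\na\na Y$, by the usual identity for Killing fields. Thus the jet ${\sf j}(\psi,Y)=(\psi,Y,\na\psi,\na Y)$ satisfies
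\[
\na'\circ{\sf j}={\cal B}\circ\cC^*
\]
for some linear connection $\na'$ and differential operator ${\cal B}$. Taking adjoints, $x={\cal B}^*y$ solves $\cC x=\rho$ whenever $\na'^*y=(\rho,0)$.

By a partition of unity we may assume that $\rho$ is supported inside a thin tube, which starts in the interior and leaves $\Sigma$ through $S$. Let $T$ be the coordinate vector field along the tube and set $y=T\otimes y_0$. The equation for $y_0$ is then a linear ordinary differential equation along $T$. Its solution with zero initial value vanishes near the start and the sides of the tube, so it extends smoothly by zero.

The resulting data vanish near infinity. The linearized solution they generate has $\delta M=\delta J_i=0$, and the pullback of $\delta F$ to $\Sigma$ vanishes near $S$. Nevertheless, (\ref{corot}) gives $\sum_A\cE_A=-\cW(u)\neq0$.

We have proved the following. \emph{The work term reduces to surface integrals of $\delta F$ over $S$ and infinity, for all perturbations, if and only if $i_\xi F$ is $D$-exact on $\Sigma$. In particular, in dilaton gravity with a $(p+1)$-form field strength, a first law whose only charges are fluxes through cycles of the horizon holds for all perturbations if and only if}
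\begin{equation}
[\,i_\xi H\,]=0\ \text{ in }H^{p}(\Sigma,\mathbb R),\qquad
[\,i_\xi(e^{-\alpha\phi}*H)\,]=0\ \text{ in }H^{n-p-2}(\Sigma,\mathbb R).
\label{crit}
\end{equation}
We have not constructed a background that violates (\ref{crit}). The law (\ref{periods}) holds whether or not this condition is satisfied.

\end{document}
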